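# Finite-Sample Tests for Trend under Unknown Persistence via Combined Multiscale Rank Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a rising record reveal a trend, or only persistent noise? How significant can a trend be when the persistence is unknown? Classical rank tests assume independence, and their corrections for serial dependence are asymptotic. We construct a rank test that is valid at every sample size for every function of a stationary reversible Markov chain, with no mixing or moment condition. The test also covers Gaussian red noise, long memory and random walks. It combines sign statistics over intervals whose locations and lengths are selected by the data, and this selection needs no multiplicity correction. We prove that the test is optimal in two senses. First, each well-resolved step of a monotone trend contributes asymptotically one bit of evidence, and no valid test can guarantee more. Second, for every Gaussian mixture of red noises, it attains the smallest detectable linear slope up to universal constants. Under white noise, this slope has order $\{\log(1/\alpha)/n\}^{3/2}$ at level $\alpha$.

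## 1. Introduction

### 1.1. Trend, persistence and distribution-free inference

When is an upward drift in a time series too regular to be noise? The rank tests of Mann (1945) and Cox and Stuart (1955) answer this question for independent observations. Most records are serially dependent, and persistent noise wanders in ways that resemble a trend. Cohn and Lins (2005) show that ignoring long-term persistence greatly overstates significance. They question whether significance is meaningful at all for a poorly understood system.

Two lines of research address this difficulty. The first adjusts a trend statistic for its estimated variability, with asymptotic or simulation-based justification (Hamed and Rao, 1998; Vogelsang, 1998; Romano and Tirlea, 2024). The second obtains finite-sample tests from the reversibility of a Markov chain, however slowly it mixes (Besag and Clifford, 1989; Chikina et al., 2017; Barber and Ramdas, 2026). That line tests whether a single observation is unusual.

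To our knowledge, two questions have remained open. Can one rank test for trend be valid in finite samples across short memory, long memory and unit roots, and still have optimal power? What does such validity cost?

### 1.2. Our contribution

We answer both questions for noise driven by a hidden reversible Markov chain.

The main tool is an inequality for sign statistics computed at many scales at once. Every dyadic interval may vote for an increase, vote for a decrease, or abstain. We count only the smallest intervals that do not abstain. Although the data select these intervals, their votes satisfy the same exponential moment bound as fair coin tosses, and symmetric random walks attain the bound. This yields a $p$-value with no tuning parameter.

We then determine how small a valid $p$-value can be. For a trend with $K$ well-resolved steps at unknown times, the answer is $2^{-(1+o(1))K}$. For a linear trend in a Gaussian mixture of red noises, we give an explicit detection boundary. Its upper and lower bounds match up to constants that do not depend on the noise, the sample size or the level. One $p$-value attains both limits.

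Section 2 specifies the null hypothesis, and Section 3 constructs the test. Sections 4 and 5 establish optimality for monotone and linear trends. Section 6 discusses limitations. The supplementary material contains all proofs.

## 2. Framework and Notation

### 2.1. Reversible noise

We observe $Y=(Y_0,\dots,Y_n)$ with $n\ge2$. The null hypothesis is
$$
H_0:\quad Y_t=f(X_t)\ \text{ for a stationary reversible Markov chain } X \text{ and a measurable real function } f .
$$
The chain is unobserved and its state space is arbitrary, so $Y$ itself need not be Markov. A test $\varphi:\mathbb R^{n+1}\to[0,1]$ has level $\alpha$ if $\mathbb E\varphi(Y)\le\alpha$ throughout $H_0$.

The class contains all i.i.d. sequences, stationary Gaussian AR(1) sequences, stationary two-state switching processes and stationary Metropolis–Hastings chains. A vector of independent reversible chains is reversible. Hence the class is closed under sums, products and other pointwise functions of independent members.

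Stationarity alone would be too weak a restriction. Add i.i.d. noise to a triangular wave with a long period and a uniform phase. The result is stationary, and with probability near $1/2$ the observed stretch is exactly an increasing linear trend plus noise. A test valid for all such processes cannot guarantee power above $2\alpha$ against a linear trend with unknown intercept.

### 2.2. Gaussian mixtures of red noises

Let $\nu$ be a nonzero finite measure on $[0,1]$. We call $\xi$ a *$\nu$-noise* if its increments are centered, stationary and jointly Gaussian, with
$$
\operatorname{Var}(\xi_{t+k}-\xi_t)=\int(1+\rho+\dots+\rho^{k-1})\,\nu(d\rho),\qquad k\ge1. \tag{1}
$$
A point mass gives white noise at $\rho=0$, an AR(1) sequence at $0<\rho<1$, and a random walk at $\rho=1$. Mixtures produce long memory (Granger, 1980). For example, fractionally integrated noise with memory parameter $0<\gamma<1/2$ is included, because its autocorrelations are the moments of the Beta$(\gamma,1-2\gamma)$ law.

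### 2.3. Existing approaches and their limitations

Romano and Tirlea (2024) studentize the Mann–Kendall statistic. Their permutation test is exact for i.i.d. data and asymptotically valid under summable $\beta$-mixing coefficients, which excludes long memory. Pötscher and Preinerstorfer (2018) give conditions for finite-sample size control in Gaussian and related regression models. They also show that many common trend tests have severe size distortions (Pötscher and Preinerstorfer, 2019). The block-reversal test of Bhandari (2026) is exact when the blocks are independent.

The closest test that is valid throughout $H_0$ is due to Chikina et al. (2017). If $Y_0$ lies in the lowest $\varepsilon$ fraction of the record, they report the $p$-value $\sqrt{2\varepsilon}$. This is never below $\sqrt{2/(n+1)}$. It also uses only the rank of $Y_0$, so it cannot accumulate evidence for a trend that is small relative to the noise.

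It is known that sums of time-antisymmetric functions of a reversible chain concentrate without a spectral gap. This follows from the forward–backward martingale decomposition (Lyons and Zheng, 1988; Naor et al., 2006). Our test rests on the same principle, but it needs an exact bound for blocks whose lengths depend on the data.

## 3. Adaptive Trend Tests using Multiple Rank Statistics

### 3.1. Votes on data-selected intervals

Fix a block length $B=2^R$ with $2\le B\le n$ and an offset $s\in\{0,\dots,B-1\}$. Let $M=\lfloor (n-s)/B\rfloor$. The *grid* consists of the intervals
$$
[s+j2^r,\ s+(j+1)2^r]\subset[s,\ s+MB],\qquad 1\le r\le R,\quad j=0,1,\dots .
$$
A *voting rule* is a family of measurable maps $v_r:\mathbb R^{2^r+1}\to\{-1,0,1\}$ that change sign under time reversal:
$$
v_r(y_{2^r},\dots,y_0)=-v_r(y_0,\dots,y_{2^r}).
$$
An interval of length $2^r$ votes by applying $v_r$ to its observations. It is *counted* if its vote is nonzero and all its proper subintervals in the grid vote zero. Let $U$ and $D$ be the numbers of counted intervals that vote $+1$ and $-1$.

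**Theorem 1.** *Under $H_0$, for every voting rule and every $\lambda\in[0,1]$,*
$$
\mathbb E\{(1+\lambda)^U(1-\lambda)^D\}\le1, \tag{2}
$$
*where $0^0=1$. If the votes depend only on increments, then the expectation equals one for every random walk with i.i.d. symmetric steps.*

For instance, $\lambda=1$ gives $\mathbb P(U\ge k,\ D=0)\le2^{-k}$. The numbers of scales and locations examined do not enter the bound. Moreover, the same random walks are least favorable for all rank-based voting rules.

### 3.2. Combining the rank statistics

For an interval $I=[u,u+2h]$, consider the Cox–Stuart statistic
$$
S_I=\sum_{i=0}^{h-1}\operatorname{sign}(Y_{u+h+1+i}-Y_{u+i}),\qquad \operatorname{sign}(0)=0 .
$$
Its $h$ pairs are disjoint, and reversing time in $I$ changes its sign. We use two voting rules.

- **Rule 1.** The interval votes $\operatorname{sign}(S_I)$ if $|S_I|>2\sqrt{h\log\{B/(2h)\}}$, and zero otherwise.
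- **Rule 2.** The interval votes $\operatorname{sign}(S_I)$ if $2h=B$, and zero otherwise.

Rule 1 uses scale-dependent thresholds of the kind introduced by Dümbgen and Spokoiny (2001), and it finds rises of very different durations. Rule 2 ignores short intervals, which helps when the noise is strongly dependent.

For each rule $j$ and grid $(B,s)$, compute $U$ and $D$, and define
$$
e^{(j)}_{B,s}=\int_0^1(1+\lambda)^U(1-\lambda)^D\,d\lambda,\qquad
\bar e=\frac1{4n}\sum_{j=1}^2\sum_{B}\sum_{s=0}^{B-1}e^{(j)}_{B,s},\qquad
p=\min\{1,1/\bar e\}. \tag{3}
$$
Here $B$ ranges over the powers of two in $[2,n]$. The last two steps are the usual averaging and inversion of e-values (Vovk and Wang, 2021).

**Corollary 1.** *For every $n\ge2$ and $\alpha\in(0,1)$, $\mathbb P(p\le\alpha)\le\alpha$ under $H_0$. The same holds when $Y$ is a $\nu$-noise.*

The $p$-value depends only on the ranks and allows ties. Computing it takes $O(n^2)$ operations and fewer than $4n$ incomplete beta integrals.

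## 4. Optimal Evidence for Monotone Trends

In this section the alternative is $Y_t=\mu_t+\xi_t$, where $\mu$ is nondecreasing and the $\xi_t$ are i.i.d. with an arbitrary distribution. Write
$$
\psi(d)=\mathbb E\operatorname{sign}(d+\xi_1-\xi_0).
$$
This function is nondecreasing, with $\psi(0)=0$. It measures how visible a shift of size $d$ is to a sign statistic.

### 4.1. Rises of arbitrary durations

Fix a block length $B$ and $\varepsilon\in\{1/2,1/4,\dots\}$. Let $t$ be an integer with $B\le t\le n-B$, and let $h$ be a power of two with $1/\varepsilon\le h\le B/2$. We call $(t,h)$ a *resolvable rise* if
$$
\varepsilon^2h\,\psi(\mu_{t+\varepsilon h}-\mu_t)^2\ \ge\ 16\log\frac{B}{\varepsilon h}. \tag{4}
$$
Its *window* is $[t-2h,t+2h]$.

**Theorem 2.** *If $\mu$ has $K$ resolvable rises whose windows have disjoint interiors, then*
$$
\mathbb E\Big(K-\log_2\frac1p\Big)_+\ \le\ 4\varepsilon K+\frac{7n}{B}\log_2\frac1\varepsilon .
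$$

When $\varepsilon$ is small and $K$ is large relative to $(n/B)\log_2(1/\varepsilon)$, each rise therefore nearly halves the $p$-value. The rises may be jumps or gradual climbs, and all their durations may differ. The analyst does not choose $B$ or $\varepsilon$, since the bound holds for every choice.

### 4.2. One bit per step is the limit

For $T\subset\{1,\dots,n\}$ and $d>0$, define the staircase $\mu^T_t=d\cdot\#\{u\in T:u\le t\}$.

**Theorem 3.** *For every level-$\alpha$ test $\varphi$, every noise distribution, every $d>0$ and every $1\le K<n$,*
$$
\binom nK^{-1}\sum_{|T|=K}\ \inf_{a\in\mathbb R}\mathbb E\,\varphi(a+\mu^T+\xi)\ \le\ \sqrt{8K}\;2^K\alpha .
$$

This bound applies even to tests that know the noise distribution, the step height and the number of steps. Together, Theorems 2 and 3 give a sharp threshold.

**Corollary 2.** *Consider a sequence of problems, with positive integers $g$, along which*
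$$
K\to\infty,\qquad \frac{Kg}{n}\to0,\qquad \frac{g\,\psi(d)^2}{\log\{n/(Kg)\}}\to\infty .
$$
*Let $\mathcal T$ consist of the $K$-point sets whose elements are at least $g$ apart and at least $n/\sqrt K$ from both $0$ and $n$. Define the guaranteed power of a test as its infimum power against $a+\mu^T+\xi$ over $a\in\mathbb R$ and $T\in\mathcal T$. For every fixed $\eta\in(0,1)$:*

1. *at level $\alpha=2^{-(1-\eta)K}$, the test that rejects when $p\le\alpha$ has guaranteed power tending to one;*
2. *at level $\alpha=2^{-(1+\eta)K}$, every test has guaranteed power tending to zero.*

Once the steps are visible, only their number matters to first order. Making them taller does not help, because persistent noise can produce tall steps too. It is unlikely, however, to send them all in the same direction.

## 5. Optimal Detection of Linear Trends under Dependent Noise

We now allow dependence under the alternative as well. For a $\nu$-noise and $b>0$, define
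$$
\sigma_\nu(b)^2=\frac1b\int\frac{\nu(d\rho)}{\{1+b(1-\rho)\}^2}.
$$
Lemma A3 below shows that a Cox–Stuart statistic on a block of length $b$ detects slopes of order $\sigma_\nu(b)$.

**Theorem 4.** *Let $\xi$ be a $\nu$-noise, let $e^{-n/44}\le\alpha\le0.05$, and let $\beta>0$. Put*
$$
L=\log(1/\alpha),\qquad \beta^*=\sigma_\nu(n/L).
$$

1. *If $Y_t=\mu_t+\xi_t$ with $\mu_{t+1}-\mu_t\ge\beta$ for all $t$, then $\mathbb P(p>\alpha)\le C(\beta^*/\beta)^2$ for a universal constant $C$.*
2. *Every level-$\alpha$ test $\varphi$ satisfies*
$$
\inf_{a\in\mathbb R}\mathbb E\,\varphi\big((a+\beta t+\xi_t)_{t=0}^n\big)\ \le\ 4\Big(\frac{\beta}{\beta^*}\Big)^{2/3}+\frac{\log2}{L}.
$$

Since $(\log2)/L<1/4$, the smallest slope detectable with power $1/2$ lies between two universal multiples of $\beta^*$. This holds separately for each $\nu$. The test in part 2 may be tailored to $\nu$, whereas the $p$-value in (3) is always the same.

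The table gives three special cases, for noise of fixed scale.

| Noise under the alternative | Order of $\beta^*$ |
|---|---|
| White noise | $(L/n)^{3/2}$ |
| Fractionally integrated noise, fixed $0<\gamma<1/2$ | $(L/n)^{3/2-\gamma}$ |
| Random walk | $(L/n)^{1/2}$ |

If the noise were known to be white under the null as well, the boundary would have order $L^{1/2}n^{-3/2}$. Protection against unknown persistence thus multiplies the detectable slope by a factor of order $\log(1/\alpha)$, and this factor does not grow with $n$. For random walk noise, the protection costs only a constant.

## 6. Conclusion and Discussion

How significant can a trend be when persistence is unknown? For reversible noise, the evidence depends on how many separate times the record can be seen to rise. A well-resolved step is worth one bit. A linear trend becomes detectable at level $\alpha$ when it is visible within blocks of length about $n/\log(1/\alpha)$. A single rank test attains both limits.

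The results have three limitations. First, $H_0$ excludes general cyclic or irreversible dependence, so a rejection may reflect such dependence rather than a trend. Second, our constants are conservative: the proof of Theorem 4 gives $C=10^8$, and we have not studied power numerically. Third, Theorem 3 concerns steps at unknown times. We have not determined the best possible evidence for each individual nonlinear trend, nor the sharp constant in Theorem 4.

## References

Ash, R. (1965). *Information Theory*. Interscience.

Barber, R. F. and Ramdas, A. (2026). Monte Carlo testing: non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010.

Berger, C. A. (1965). A strange dilation theorem. *Notices of the American Mathematical Society*, 12:590.

Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika*, 76:633–642.

Bhandari, A. (2026). Measuring the arrow of time: identification, estimation, and inference for directional structure in multivariate time series. arXiv:2608.13431.

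Chikina, M., Frieze, A., and Pegden, W. (2017). Assessing significance in a Markov chain without mixing. *Proceedings of the National Academy of Sciences*, 114:2860–2864.

Cohn, T. A. and Lins, H. F. (2005). Nature's style: naturally trendy. *Geophysical Research Letters*, 32:L23402.

Cox, D. R. and Stuart, A. (1955). Some quick sign tests for trend in location and dispersion. *Biometrika*, 42:80–95.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Annals of Statistics*, 29:124–152.

Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. *Zeitschrift für Angewandte Mathematik und Mechanik*, 21:364–379.

Granger, C. W. J. (1980). Long memory relationships and the aggregation of dynamic models. *Journal of Econometrics*, 14:227–238.

Hamed, K. H. and Rao, A. R. (1998). A modified Mann–Kendall trend test for autocorrelated data. *Journal of Hydrology*, 204:182–196.

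Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque*, 157–158:249–271.

Mann, H. B. (1945). Nonparametric tests against trend. *Econometrica*, 13:245–259.

Naor, A., Peres, Y., Schramm, O., and Sheffield, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. *Duke Mathematical Journal*, 134:165–197.

Pearcy, C. (1966). An elementary proof of the power inequality for the numerical radius. *Michigan Mathematical Journal*, 13:289–291.

Pötscher, B. M. and Preinerstorfer, D. (2018). Controlling the size of autocorrelation robust tests. *Journal of Econometrics*, 207:406–431.

Pötscher, B. M. and Preinerstorfer, D. (2019). Further results on size and power of heteroskedasticity and autocorrelation robust tests, with an application to trend testing. arXiv:1708.08688.

Romano, J. P. and Tirlea, M. A. (2024). Permutation testing for monotone trend. arXiv:2404.06239.

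Vogelsang, T. J. (1998). Trend function hypothesis testing in the presence of serial correlation. *Econometrica*, 66:123–148.

Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. *Annals of Statistics*, 49:1736–1754.

# Supplementary Material

## A1. Proofs of theorems and corollaries

For a fixed $B$, we write $J=n/B$, and a bar over a count denotes its average over the offsets $s$. By (3) and the concavity of the logarithm, for either rule $j$ and logarithms to base $2$ or $e$,
$$
\log\frac1p\ \ge\ \frac1B\sum_{s=0}^{B-1}\log e^{(j)}_{B,s}-\log(4J). \tag{S1}
$$

### A1.1. Proof of Theorem 1

We rely on the power inequality of Berger (1965); see Pearcy (1966) for a proof.

**Lemma A1.** *For a bounded operator $T$ on a complex Hilbert space, let $w(T)=\sup_{\|g\|=1}|\langle g,Tg\rangle|$. Then $w(T^m)\le w(T)^m$ for every integer $m\ge1$.*

**Proof of Theorem 1.** For $y\in\mathbb R^{2^r+1}$, let $W_r(y)\ge0$ be the product of $1+\lambda\cdot(\text{vote})$ over the counted dyadic subintervals of $[0,2^r]$, including the whole interval if it is counted. Set $W_0=1$.

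Let $y'$ and $y''$ be the two halves of $y$, which share the midpoint. Let $\chi_r(y)$ be the indicator that all proper dyadic subintervals vote zero, so $\chi_1=1$. Then
$$
W_r(y)=W_{r-1}(y')W_{r-1}(y'')+\lambda\,v_r(y)\chi_r(y). \tag{S2}
$$
Indeed, if $\chi_r=0$, the whole interval is not counted. If $\chi_r=1$, both factors on the right equal one.

Time reversal permutes the proper subintervals and changes the signs of their votes, so it preserves $\chi_r$. Hence $v_r\chi_r$ changes sign under time reversal.

Let $\pi$ be the stationary law. On the complex space $L^2(\pi)$, define
$$
(T_rg)(x)=\mathbb E\{W_r(Y_0,\dots,Y_{2^r})\,g(X_{2^r})\mid X_0=x\}.
$$
This operator is bounded because $W_r$ is bounded. Since $W_r\ge0$, we have $|\langle g,T_rg\rangle|\le\langle|g|,T_r|g|\rangle$. Thus $w(T_r)$ is the supremum of $\langle g,T_rg\rangle$ over nonnegative unit vectors $g$.

For such $g$, the Markov property and (S2) give
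$$
\langle g,T_rg\rangle=\langle g,T_{r-1}^2g\rangle+\lambda\,\mathbb E\{g(X_0)g(X_{2^r})\,(v_r\chi_r)(Y_0,\dots,Y_{2^r})\}.
$$
Reversing the path preserves its law and changes the sign of the last integrand. The last expectation is therefore zero, and Lemma A1 yields
$$
w(T_r)\le w(T_{r-1}^2)\le w(T_{r-1})^2 .
$$
The operator $T_0$ is the transition operator, so $w(T_0)\le1$. By induction, $w(T_R)\le1$.

If $M=0$, then (2) is trivial. Otherwise, stationarity, the Markov property and Lemma A1 give
$$
\mathbb E\{(1+\lambda)^U(1-\lambda)^D\}=\langle1,T_R^M1\rangle\le w(T_R)^M\le1 .
$$

For a symmetric random walk, the increments of the reversed path have the same law as the original increments. Hence $\mathbb E(v_r\chi_r)=0$. Adjacent intervals have independent increments, so (S2) gives $\mathbb EW_r=(\mathbb EW_{r-1})^2=1$. Multiplying over the $M$ blocks proves equality. ∎

### A1.2. Proof of Corollary 1

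The following lemma passes from $H_0$ to $\nu$-noises. We use it again for Theorem 4.

Let $\Sigma_\nu$ be the covariance matrix of the $n$ increments of a $\nu$-noise. By (1), $\Sigma_\nu=\int\Sigma_\rho\,\nu(d\rho)$, where the entries of $\Sigma_\rho$ are polynomials in $\rho$. The matrix $\Sigma_\rho$ is Toeplitz with spectral density
$$
q_\rho(z)=\frac{(1+\rho)z}{2\{(1-\rho)^2+\rho z\}},\qquad z=2-2\cos\omega, \tag{S3}
$$
relative to $d\omega/(2\pi)$ on $[-\pi,\pi]$. For $\rho<1$, this is the spectral density of a differenced AR(1) sequence scaled to unit variance. For $\rho=1$, it equals one. In particular, $\Sigma_\nu$ is positive definite.

**Lemma A2.** *Let $\varphi$ have level $\alpha$, and define the function of the increments*
$$
\varphi_A(y)=\frac1{2A}\int_{-A}^A\varphi(a+y-y_0)\,da .
$$
*Then $\limsup_{A\to\infty}\mathbb E\varphi_A(\xi)\le\alpha$ for every $\nu$-noise $\xi$. Moreover, $\liminf_{A\to\infty}\mathbb E\varphi_A(Y)\ge\inf_a\mathbb E\varphi(a+Y)$ for every random vector $Y$.*

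**Proof of Lemma A2.** The function $\varphi_A(y)$ differs from $(2A)^{-1}\int_{-A}^A\varphi(a+y)\,da$ by at most $\min\{1,|y_0|/A\}$. Dominated convergence gives the second claim. It also gives $\limsup_A\mathbb E\varphi_A(Y)\le\alpha$ under $H_0$, because $H_0$ is closed under adding constants.

If $\nu$ has finite support in $[0,1)$, the increments of $\xi$ are distributed as those of a sum of independent stationary AR(1) sequences. That sum belongs to $H_0$, so the first claim holds in this case.

A general $\nu$ is a weak limit of such measures $\nu_k$. Then $\Sigma_{\nu_k}\to\Sigma_\nu$, so the Gaussian laws of the increments converge in total variation. The resulting approximation of $\mathbb E\varphi_A(\xi)$ is uniform in $A$, which proves the first claim. ∎

**Proof of Corollary 1.** The sum in (3) has fewer than $4n$ terms. By Theorem 1, each has expectation at most one under $H_0$. Markov's inequality gives $\mathbb P(p\le\alpha)\le\alpha$.

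The test $\varphi=\mathbb 1\{p\le\alpha\}$ depends only on the increments, so $\varphi_A=\varphi$. Lemma A2 then covers $\nu$-noises. ∎

### A1.3. Proof of Theorem 2

We use Rule 1. Each $S_I$ is a sum of $h$ independent variables in $[-1,1]$ with nonnegative means. Hoeffding's inequality gives
$$
\mathbb P(S_I\le\mathbb ES_I-c)\le e^{-c^2/(2h)},\qquad c\ge0. \tag{S4}
$$

*Negative votes.* A grid has at most $2^jJ$ intervals of length $B/2^j$. By (S4), each of them votes $-1$ with probability at most $4^{-j}$. Hence $\mathbb ED\le2J$ for every offset.

*Positive votes.* Fix a resolvable rise $(t,h)$. Since $B\le t\le n-B$, we have $s\le t<s+MB$. Every grid therefore has a unique interval $I=[u,u+2h]$ with $u\le t<u+2h$. This interval lies in the window of the rise. When $s$ is uniform, $x=t-u$ is uniform on $\{0,\dots,2h-1\}$.

The $i$th pair in $S_I$ spans $[t,t+\varepsilon h]$ when $i\le x$ and $h+1+i\ge x+\varepsilon h$. If $\varepsilon h\le x\le2h-2\varepsilon h$, the number of such pairs is
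$$
\min\{x+1,\ h,\ h+2-\varepsilon h,\ 2h+1-x-\varepsilon h\}\ \ge\ \varepsilon h .
$$
This condition on $x$ fails for at most a fraction $3\varepsilon/2$ of the offsets.

Suppose it holds, and put $\ell=\log\{B/(\varepsilon h)\}\ge\log(2/\varepsilon)$. By (4), $\mathbb ES_I\ge4\sqrt{h\ell}$, while the voting threshold is at most $2\sqrt{h\ell}$. By (S4), $I$ fails to vote $+1$ with probability at most $e^{-2\ell}\le\varepsilon/2$.

Let $F$ be the number of the $K$ rises whose interval does not vote $+1$. We have shown that $\mathbb E\bar F\le2\varepsilon K$.

*The resulting evidence.* An interval with a nonzero vote contains a counted interval. The windows have disjoint interiors, so $U+D\ge K-F$.

Restricting the integral in (3) to $[1-2\varepsilon,1-\varepsilon]$ gives $e^{(1)}_{B,s}\ge(2-2\varepsilon)^U\varepsilon^{D+1}$. For $\varepsilon\le1/2$, we have $\log_2(2-2\varepsilon)\ge1-2\varepsilon$ and $\log_2(1/\varepsilon)\ge1$. Therefore
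$$
\log_2e^{(1)}_{B,s}\ \ge\ (1-2\varepsilon)K-F-(2D+1)\log_2(1/\varepsilon).
$$
By (S1),
$$
K-\log_2(1/p)\ \le\ 2\varepsilon K+\bar F+(2\bar D+1)\log_2(1/\varepsilon)+\log_2(4J).
$$
The right side is nonnegative. Since $J\ge1$ and $\log_2(4J)\le2J$, its expectation is at most $4\varepsilon K+7J\log_2(1/\varepsilon)$. ∎

### A1.4. Proof of Theorem 3

Put $q=K/n$ and take $N>K+2$. Let $X$ be the walk on the cycle $\{0,\dots,N-1\}$ that moves to each neighbor with probability $q/2$ and otherwise stays put. Start it from the uniform law, independently of $\xi$. Then $Y_t=dX_t+\xi_t$ belongs to $H_0$.

For each $T$ with $|T|=K$, consider the event that $X_0<N-K$ and the walk moves up at the times in $T$ and stays put at all other times. These events are disjoint. Each has probability $(1-K/N)(q/2)^K(1-q)^{n-K}$, and on it $Y=dX_0+\mu^T+\xi$. Consequently,
$$
\alpha\ \ge\ \Big(1-\frac KN\Big)2^{-K}q^K(1-q)^{n-K}\sum_{|T|=K}\inf_a\mathbb E\varphi(a+\mu^T+\xi).
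$$
Let $N\to\infty$. The theorem follows from the bound $\binom nKq^K(1-q)^{n-K}\ge\{8K(1-q)\}^{-1/2}$ for $q=K/n$ (Ash, 1965, Lemma 4.7.1). ∎

### A1.5. Proof of Corollary 2

For part 1, fix $\varepsilon$. Choose powers of two
$$
B\in\Big[\frac{n}{\varepsilon^2K},\ \frac{2n}{\varepsilon^2K}\Big),\qquad h\in\Big(\frac g8,\ \frac g4\Big].
$$
The assumptions imply $g\to\infty$. Eventually $1/\varepsilon\le h\le B/2$ and $B+1\le n/\sqrt K$. Also $B/(\varepsilon h)\le16n/(\varepsilon^3Kg)$.

It follows that eventually $(u-1,h)$ is a resolvable rise for every $T\in\mathcal T$ and $u\in T$. The windows have disjoint interiors because $4h\le g$. Theorem 2 and Markov's inequality give, uniformly in $a$ and $T$,
$$
\mathbb P\{p>2^{-(1-\eta)K}\}\ \le\ \frac{4\varepsilon+7\varepsilon^2\log_2(1/\varepsilon)}{\eta}.
$$
Since $\varepsilon$ can be arbitrarily small, part 1 follows.

For part 2, counting sets with prescribed minimum gaps gives $|\mathcal T|\ge\binom{n'}K$, where $n'=n-2\lceil n/\sqrt K\rceil-Kg$. Hence
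$$
|\mathcal T|\Big/\binom nK\ \ge\ \Big(\frac{n'-K}{n}\Big)^K=2^{-o(K)} .
$$
By Theorem 3, the guaranteed power is at most $\sqrt{8K}\,2^{-\eta K+o(K)}$, which tends to zero. ∎

### A1.6. Proof of Theorem 4

Two lemmas are needed. The first controls the vote of one block.

**Lemma A3.** *Under the conditions of part 1, $\mathbb P(S_I\le0)\le100\,\sigma_\nu(B)^2/\beta^2$ for every interval $I$ of length $B=2h$.*

**Proof of Lemma A3.** Let $I=[u,u+2h]$ and $m=h+1$. For $0\le i<h$, put $Z_i=\xi_{u+m+i}-\xi_{u+i}$. Then
$$
S_I\ge S':=\sum_i\operatorname{sign}(Z_i+m\beta).
$$
Write $V=\operatorname{Var}Z_0$, $x=m\beta/\sqrt V$ and $\theta=2\Phi(x)-1$, where $\Phi$ is the standard normal distribution function. Each summand of $S'$ has mean $\theta$ and variance $1-\theta^2$.

For a bivariate Gaussian pair, the absolute correlation of functions of the two coordinates is at most the absolute correlation of the coordinates (Gebelein, 1941). Thus
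$$
\operatorname{Var}S'\le\frac{1-\theta^2}{V}\sum_{i,j}|\operatorname{Cov}(Z_i,Z_j)| .
$$
The square $[-x,x]^2$ contains the disc of radius $x$, so $\theta^2\ge1-e^{-x^2/2}$. This gives $(1-\theta^2)/\theta^2\le2/x^2$. By Chebyshev's inequality,
$$
\mathbb P(S'\le0)\le\frac{2}{h^2m^2\beta^2}\sum_{i,j}|\operatorname{Cov}(Z_i,Z_j)| . \tag{S5}
$$

The covariances are linear in $\nu$. Consider a unit mass at $\rho$, and put $\delta=1-\rho$. Every covariance is at most $m$ in absolute value, so every absolute row sum is at most $m^2$. If $\rho<1$, then also
$$
\operatorname{Cov}(Z_0,Z_k)=\frac{2\rho^k-\rho^{m+k}-\rho^{m-k}}{2\delta},\qquad 0\le k<h,
$$
so every absolute row sum is at most $4/\delta^2$.

Since $B\le2m$, we have $\min\{m,2/\delta\}\le5m/(1+B\delta)$. Integrating over $\nu$ gives
$$
\sum_{i,j}|\operatorname{Cov}(Z_i,Z_j)|\le25\,hm^2B\,\sigma_\nu(B)^2 .
$$
Substituting this into (S5) proves the lemma. ∎

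The second lemma constructs a trendless noise that is hard to distinguish from the alternative. It converts a suitable fraction of each autoregressive component into a random walk.

**Lemma A4.** *For every $\nu$, $0<b\le n$ and $0<\kappa\le1$, there is a nonzero finite measure $\nu'$ on $[0,1]$ such that, for all $\beta$,*
$$
\mathrm{KL}\{\mathcal N(\beta\mathbf 1,\Sigma_\nu)\,\|\,\mathcal N(0,\Sigma_{\nu'})\}\ \le\ \frac nb\Big\{\frac{\beta^2}{2\kappa\,\sigma_\nu(b)^2}+\pi\sqrt\kappa\Big\}.
$$

**Proof of Lemma A4.** Write
$$
\delta=1-\rho,\qquad c_\rho=\frac2{1+\rho}\in[1,2],\qquad \eta_\rho=\frac{\kappa}{(1+b\delta)^2}\le1 .
$$
Let $\nu'$ be $(1-\eta_\rho)\nu(d\rho)$ plus an atom of mass $\int\eta_\rho c_\rho\,d\nu$ at $1$. Then
$$
\Delta:=\Sigma_{\nu'}-\Sigma_\nu=\int\eta_\rho(c_\rho I-\Sigma_\rho)\,d\nu,\qquad \Sigma_{\nu'}\succeq\kappa b\,\sigma_\nu(b)^2I. \tag{S6}
$$
From (S3),
$$
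0\le c_\rho-q_\rho(z)=\frac{\delta^2(4-z)}{2(1+\rho)(\delta^2+\rho z)}\le\frac{2\delta^2}{\delta^2+\rho z},
\qquad q_\rho(z)\ge\frac{z}{2(\delta^2+\rho z)}. \tag{S7}
$$
In particular, $\Delta\succeq0$. Let $\theta_1\ge\dots\ge\theta_n\ge0$ be the eigenvalues of $\Sigma_\nu^{-1/2}\Delta\Sigma_\nu^{-1/2}$. We claim that
$$
\theta_j\le\kappa\Big(\frac{4n}{bj}\Big)^2,\qquad 1\le j\le n. \tag{S8}
$$
For a unit vector $x\in\mathbb R^n$, let $\mathbb E_x$ denote integration against the probability measure $|\sum_tx_te^{it\omega}|^2d\omega/(2\pi)$. Then $x^\top\Sigma_\rho x=\mathbb E_xq_\rho(z)$.

*The largest eigenvalue.* This measure has density at most $n/(2\pi)$. It therefore gives mass at least $1/2$ to $|\omega|\ge\pi/(2n)$, where $z\ge n^{-2}$. Since $q_\rho$ is nondecreasing,
$$
\Sigma_\rho\succeq\tfrac12q_\rho(n^{-2})I\succeq\frac{I}{4(1+n\delta)^2}.
$$
Using $c_\rho\le2$ and $b\le n$, we obtain
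$$
\eta_\rho(c_\rho I-\Sigma_\rho)\preceq8\kappa\Big(\frac{1+n\delta}{1+b\delta}\Big)^2\Sigma_\rho\preceq8\kappa\Big(\frac nb\Big)^2\Sigma_\rho .
$$
Integrating over $\nu$ proves (S8) for $j=1$.

*The other eigenvalues.* For $1\le j<n$, split $\{1,\dots,n\}$ into $j$ consecutive nonempty blocks of length at most $\ell=\lceil n/j\rceil$. Let $x$ be a unit vector that sums to zero on each block, and put $y_t=\sum_{i\le t}x_i$.

Within a block, $y_t$ is the inner product of $x$ with a centered indicator of squared norm at most $\ell/4$. Applying Cauchy–Schwarz and summing over $t$ gives $\|y\|^2\le\ell^2/4$. Since $y_0=y_n=0$, Parseval's identity yields
$$
\zeta:=\mathbb E_x(1/z)=\|y\|^2\le\ell^2/4 .
$$
As functions of $1/z$, the expression $1/(\delta^2+\rho z)$ is concave and $z/(\delta^2+\rho z)$ is convex. Two applications of Jensen's inequality give
$$
\mathbb E_x\frac1{\delta^2+\rho z}\ \le\ \frac{\zeta}{\delta^2\zeta+\rho}\ \le\ \zeta\,\mathbb E_x\frac z{\delta^2+\rho z}.
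$$
With (S7), this shows that $x^\top(c_\rho I-\Sigma_\rho)x\le\delta^2\ell^2\,x^\top\Sigma_\rho x$. Because $\eta_\rho\delta^2\le\kappa/b^2$,
$$
x^\top\Delta x\le\kappa(\ell/b)^2\,x^\top\Sigma_\nu x .
$$
This inequality holds on a subspace of codimension $j$. By the Courant–Fischer theorem, $\theta_{j+1}\le\kappa(\ell/b)^2$. Since $\ell\le2n/j\le4n/(j+1)$, the claim (S8) follows.

*The divergence.* Let $G(\theta)=\log(1+\theta)-\theta/(1+\theta)$, which is increasing on $[0,\infty)$. The divergence equals
$$
\tfrac12\beta^2\,\mathbf 1^\top\Sigma_{\nu'}^{-1}\mathbf 1+\tfrac12\sum_{j=1}^nG(\theta_j).
$$
By (S6), the first term is at most $n\beta^2/\{2\kappa b\,\sigma_\nu(b)^2\}$. With $A=4\sqrt\kappa\,n/b$, (S8) bounds the second term by
$$
\frac12\int_0^\infty G(A^2/t^2)\,dt=\frac{\pi A}{4}=\frac{\pi\sqrt\kappa\,n}{b}.
$$
Adding the two bounds proves the lemma. ∎

**Proof of Theorem 4.** For part 1, choose the power of two $B$ for which $J=n/B\in[22L,44L)$. The assumptions on $\alpha$ give $B\ge2$ and $J\ge64$.

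We use Rule 2. Each grid has $M\in[J-2,J]$ blocks. Let $F$ be the number of blocks that do not vote $+1$, so that $U=M-F$ and $D\le F$. Restricting the integral in (3) to $[1/2,3/4]$ gives
$$
e^{(2)}_{B,s}\ge\tfrac14(3/2)^M6^{-F}.
$$
By (S1),
$$
\log(1/p)\ \ge\ J\log(3/2)-\log(36J)-\bar F\log6 .
$$
For $J\ge64$, we have $\log(36J)\le0.121J$. If $\bar F\le J/10$, it follows that $\log(1/p)\ge J/10\ge L$. Lemma A3 and Markov's inequality therefore give
$$
\mathbb P(p>\alpha)\le\mathbb P(\bar F>J/10)\le1000\,\sigma_\nu(B)^2/\beta^2 .
$$
The function $\sigma_\nu$ is decreasing, and $\sigma_\nu(b/c)^2\le c^3\sigma_\nu(b)^2$ for $c\ge1$. Hence $\sigma_\nu(B)^2\le44^3(\beta^*)^2$, and part 1 holds with $C=10^8$.

For part 2, put $r=\beta/\beta^*$. The bound is trivial for $r>1$, so assume $r\le1$. Apply Lemma A4 with $b=n/L$ and $\kappa=r^{4/3}$. The divergence is then at most
$$
(1/2+\pi)Lr^{2/3}\le4Lr^{2/3}.
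$$
Let $\varphi_A$ be as in Lemma A2. Denote by $\alpha_A$ its rejection probability under a $\nu'$-noise, and by $P_A$ its rejection probability under $Y_t=\beta t+\xi_t$. This test depends only on the increments, whose two laws are those compared in Lemma A4.

By the data-processing inequality, and because binary entropy is at most $\log2$,
$$
P_A\log(1/\alpha_A)\le4Lr^{2/3}+\log2 .
$$
Lemma A2 gives $\limsup_A\alpha_A\le\alpha$. It also shows that $\liminf_AP_A$ is at least the infimum in part 2. Letting $A\to\infty$ and dividing by $L$ completes the proof. ∎
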